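# Uniform principal bundles: localization on the Dynkin diagram and the Coxeter number conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz, Occhetta and Solá Conde gave a numerical criterion for a uniform flag bundle on a Fano manifold to be diagonalizable. We replace it by a geometric statement. If the bundle is not diagonalizable, the variety of curves through a general point maps nontrivially to a homogeneous variety determined by a single 1 in the tag and the adjoining zeros. This halves their bound at every non-cominuscule node and gives criteria that are linear, rather than quadratic, in the local rank. We also prove their Coxeter number splitting conjecture in all Lie types, together with a local strengthening. For vector bundles, the classical bounds on the rank become bounds on the sum of two consecutive multiplicities in the splitting type.

## 1. Introduction

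### Setting

We work over $\mathbb C$, in the setting of [MOS1, §6]. Let $X$ be a Fano manifold of Picard number one and dimension at least 2. Let $\mathcal M$ be an unsplit, dominating, complete family of rational curves, with universal family $p:\mathcal U\to\mathcal M$. Assume that the evaluation $q:\mathcal U\to X$ has connected fibres. A general fibre $M$ of $q$ is then a connected projective manifold.

Let $G$ be a semisimple adjoint group, with maximal torus and Borel subgroup $T\subset B$ and simple roots $\alpha_i$. A principal $G$-bundle $E$ on $X$, or its flag bundle $E/B$, is *diagonalizable* if it reduces to $T$. On each curve of $\mathcal M$ the bundle is given by a dominant cocharacter $\lambda$. It is *uniform* if $\lambda$ does not depend on the curve. Its *tag* is then $d_i=\langle\alpha_i,\lambda\rangle$.

For a node $j$ with $d_j=1$, let $\mathcal D_j$ be the connected component containing $j$ of the Dynkin subdiagram on $\{j\}\cup\{i:d_i=0\}$. We write:

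- $Z_j$ for the rational homogeneous variety given by $\mathcal D_j$ marked at $j$;
- $h_j$ for the Coxeter number of $\mathcal D_j$;
- $m_j$ for the number of roots of $\mathcal D_j$ in which $\alpha_j$ has coefficient 1.

Call $j$ *cominuscule* if $\alpha_j$ has coefficient 1 in the highest root of $\mathcal D_j$.

The *contractibility dimension* $\operatorname{cdim}(q)$ is the largest $r$ such that every $X$-morphism from $\mathcal U$ whose image has relative dimension less than $r$ is relatively constant. The *effective good divisibility* $\operatorname{ed}(M)$ is the largest $e$ such that any two nonzero effective cohomology classes with codimensions adding up to at most $e$ have nonzero product.

### Previous results

1. The main theorem of [MOS1] (Theorem 6.13) says that $E$ is diagonalizable if $\operatorname{cdim}(q)>m_j$ for all $j$ with $d_j=1$.

2. By [MOS2], $E$ is diagonalizable if $M$ has no nonconstant morphism to any $G/P_j$ with $d_j>0$, where $P_j$ is the maximal parabolic subgroup at $j$. For *classical* $G$ there is no such morphism when $\operatorname{ed}(M)>\operatorname{ed}(G/P_j)$ [MOS3, HLL]. These thresholds grow with the rank of $G$.

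3. Let $X=\overline G/\overline P_k$ with $\overline G$ simple. Let $h(X)$ be the least Coxeter number of a component of the diagram of $\overline G$ with the node $k$ removed. The $\overline G$-translates of the Schubert line are called *isotropic lines*. Conjecture 1.1(h) of [MOS2] states that a $G$-bundle which is uniform on isotropic lines is diagonalizable if $G$ is simple with Coxeter number less than $h(X)$. It is proved there when both $G$ and $\overline G$ are classical.

4. Uniform vector bundles on $\mathbb P^n$ of rank less than $n$ split [Sa]. For $n\ge3$, those of rank at most $n+1$ are direct sums of twists of $\mathcal O$, $T_{\mathbb P^n}$ and $\Omega_{\mathbb P^n}$ [EHS, El, Ba]. On any $\overline G/\overline P_k$, uniform bundles of rank at most $\operatorname{ed}(M)$ split [FLL1]. See [FLL2, FZ] for refinements on quadrics.

### New results

Define $b_j$ by the following table, where $k$ is the position of $j$ in the Bourbaki numbering of $\mathcal D_j$.

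| $\mathcal D_j$ | $k$ | $b_j$ |
|---|---|---|
| $A_n$ | any | $n$ |
| $B_n$ | $k<n$ | $\max(2n-2k+1,\ n-1)$ |
| $B_n$ | $n$ | $1$ |
| $C_n$ | $k<n$ | $n-1$ |
| $C_n$ | $n$ | $2n-1$ |
| $D_n$ | $2\le k\le n-2$ | $\max(2n-2k,\ n-1)$ |
| $D_n$ | $1,\ n-1,\ n$ | $2n-3$ |
| $E_6$ | $1,\ 6$ | $12$ |
| $E_7$ | $7$ | $19$ |
| exceptional | all other cases | $\lfloor m_j/2\rfloor$ |

**Theorem A.** *Let $E$ be uniform and not diagonalizable. Then there are a node $j$ with $d_j=1$ and a nonconstant morphism $M\to Z_j$, horizontal in the sense of §2, such that:*

*(a) $\operatorname{cdim}(q)\le m_j$, and $\operatorname{cdim}(q)\le m_j/2$ if $j$ is not cominuscule;*

*(b) $\operatorname{ed}(M)\le b_j$;*

*(c) if $M$ is a product of rational homogeneous varieties of simple groups, one of these groups has Coxeter number at most $h_j$.*

Thus $E$ is diagonalizable as soon as one of (a), (b), (c) fails at each node tagged 1. Part (a) contains and strengthens the main theorem of [MOS1]. Part (b) strengthens the numerical criterion in item 2: it covers all Lie types and involves only $\mathcal D_j$, however large $G$ is.

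**Theorem B.** *Let $X=\overline G/\overline P_k$, with $\overline G$ simple of any type, and let $E$ be a $G$-bundle on $X$.*

*(1) If $E$ is uniform on isotropic lines and every simple factor of $G$ has Coxeter number less than $h(X)$, then $E$ is diagonalizable. In particular, Conjecture 1.1(h) of [MOS2] holds.*

*(2) If $E$ is uniform on all lines, it is enough that $h_j<h(X)$ for every $j$ with $d_j=1$.*

For a uniform vector bundle $\mathcal E$ of splitting type $\bigoplus_a\mathcal O(a)^{r_a}$, put
$$w(\mathcal E)=\max\{r_a+r_{a+1}\ :\ r_ar_{a+1}\neq0\},\qquad \max\emptyset=0.$$

**Theorem C.** *Let $\mathcal E$ be a uniform vector bundle of arbitrary rank.*

*(1) If $w(\mathcal E)\le\operatorname{ed}(M)$, then $\mathcal E$ is a direct sum of line bundles.*

*(2) If $X=\mathbb P^n$, $n\geq 3$, and $w(\mathcal E)\le n$, then $\mathcal E$ is a direct sum of twists of $\mathcal O$, $T_{\mathbb P^n}$ and $\Omega_{\mathbb P^n}$.*

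On $\mathbb P^n$, the splitting criterion of [MOS1] requires $r_ar_{a+1}\le n-2$, and Sato's requires $\sum r_a\le n-1$. Part (1) requires only $r_a+r_{a+1}\le n-1$, and the tangent bundle shows that this is optimal.

We do not settle the companion rank conjecture 1.1(r) of [MOS2], and we do not claim that every entry of the table is optimal.

## 2. The Harder–Narasimhan map

Let $\mathfrak g=\bigoplus\mathfrak g_i$ be the grading defined by $\lambda$, and let $P$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\ge0}$. Then $P=\bigcap_{d_j>0}P_j$. A morphism from a manifold to $G/P$ is *horizontal* if its differential takes values in
$$G\times^P(\mathfrak g_{\ge-1}/\mathfrak g_{\ge0})\subset T_{G/P}.$$
For $G/P_j$ and $Z_j$ we use the same definition, with the grading given by the coefficient of $\alpha_j$. The horizontal subbundle of $T_{Z_j}$ has rank $m_j$.

Let $E$ be uniform. On every fibre of $p$, the bundle $q^*\operatorname{ad}E$ is $\bigoplus\mathfrak g_i\otimes\mathcal O(i)$. By base change, the summands of degree at least $i$ form a subbundle $\mathcal F^i\subset q^*\operatorname{ad}E$. The fibres of $\mathcal F^0$ are parabolic subalgebras of the type of $P$. They define an $X$-morphism
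$$\sigma:\mathcal U\to E/P,\qquad \sigma^*T_{(E/P)/X}=q^*\operatorname{ad}E/\mathcal F^0 .$$
This construction does not need $\mathcal M$ to be complete.

The first lemma is the Grauert–Mülich argument, as in [EHS, MOS1].

**Lemma 2.1.** *The restriction $\sigma|_M:M\to G/P$ is horizontal.*

*Proof.* Every curve of $\mathcal M$ through a general point is free, and $q$ is smooth along free curves [Ko, II.3]. Let $C$ be such a fibre of $p$, and put $\nu=q|_C$. Since the family is complete, $T_{\mathcal U/X}|_C$ is a quotient of
$$\ker\big(H^0(\nu^*T_X)\otimes\mathcal O_C\to\nu^*T_X\big).$$
This kernel is a sum of copies of $\mathcal O(-1)$. All summands of $(q^*\operatorname{ad}E/\mathcal F^{-1})|_C$ have degree at most $-2$. Hence, along $C$, the relative differential of $\sigma$ takes values in $\mathcal F^{-1}/\mathcal F^0$. ∎

Since $X$ has Picard number one and $\mathcal M$ is dominating, complete and proper, any two points of $X$ are joined by a chain of curves of $\mathcal M$ [Ko, IV.4].

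**Lemma 2.2.** *Let $Q\supset P$ be parabolic. If the induced map $\sigma_Q:\mathcal U\to E/Q$ is constant on the general fibre of $q$, then it factors through $q$.*

*Proof.* Let $X'$ be the normalization of $\sigma_Q(\mathcal U)$. The projection $\pi:X'\to X$ is birational. As $\mathcal U$ is normal, $\sigma_Q$ lifts to $\sigma':\mathcal U\to X'$. Let $\Sigma\subset X$ be the locus where $\pi$ has positive-dimensional fibres. It has codimension at least 2.

Take an ample divisor $A$ on $X'$ and put $\Delta=\pi^*\pi_*A-A$. By the negativity lemma [KM, 3.39], $\Delta$ is effective with support $\pi^{-1}(\Sigma)$. So $\sigma'^*\Delta$ is an effective Cartier divisor with support $q^{-1}(\Sigma)$.

A general curve of $\mathcal M$ misses $\Sigma$ [Ko, II.3.7], so this divisor has degree zero on all fibres of $p$. Therefore every curve of $\mathcal M$ that meets $\Sigma$ lies in $\Sigma$. Chain connectedness gives $\Sigma=\emptyset$, and $\pi$ is an isomorphism. ∎

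The next lemma is [MOS1, Corollary 6.5]. It holds for any unsplit family whose chains connect $X$.

**Lemma 2.3.** *If $\sigma$ factors through $q$, then $E$ is diagonalizable.*

*Proof.* We obtain a reduction of $E$ to $P$. The flag bundle associated with the semisimple quotient of $P$ has tag zero on all curves of the family. Such a flag bundle is trivial [MOS1, Theorem 5.5], so $E$ reduces to $B$. The successive obstructions to a reduction to $T$ lie in groups $H^1(X,L)$ with $L$ a line bundle. These vanish by Kodaira's theorem. ∎

## 3. Localization

**Theorem 3.1.** *Let $M$ be any connected projective manifold and $f:M\to G/P$ a horizontal morphism. For $d_j>0$, let $f_j:M\to G/P_j$ be the induced map.*

*(i) If $d_j\ge2$, then $f_j$ is constant.*

*(ii) If $d_j=1$, there is a finite morphism $\rho:f_j(M)\to Z_j$ such that $\rho\circ f_j$ is horizontal.*

The root condition in Step 1 below is the one by which Robles describes horizontal Schubert varieties and the homology classes of horizontal subvarieties [Ro]. We derive it directly. Step 3 uses a Białynicki-Birula retraction; compare [MOS3].

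*Proof.* If $d_j\ge2$, no root of $\mathfrak g_{-1}$ involves $\alpha_j$, so $df_j=0$. This proves (i).

Let $d_j=1$. The coefficient of $\alpha_j$ in a root of $\mathfrak g_{-1}$ is $0$ or $-1$, so $f_j$ is horizontal. Let $J$ be the set of nodes of $\mathcal D_j$, with Weyl group $W_J$ and Levi subgroup $L_J$. Then $Z_j=L_JP_j/P_j$.

Let $B^-$ be the opposite Borel subgroup. By Kleiman's theorem [Kl], after replacing $f$ by a general translate we may assume that $f$ is transverse to all $B^-$-orbits in $G/P$.

Suppose that $f_j(M)$ meets the cell $C_w=B^-wP_j/P_j$, where $w$ is the minimal representative of its coset. Put
$$N(w)=\{\alpha>0:w\alpha<0\}.$$

*Step 1: $\langle\alpha,\lambda\rangle\le1$ for all $\alpha\in N(w)$.*

The preimage of $C_w$ in $G/P$ is smooth, irreducible, $B^-$-stable and of codimension $\ell(w)$. Its dense orbit is $B^-wP/P$, because $w$ is also a minimal representative for $P$. By transversality, $f_j^{-1}(C_w)$ has pure codimension $\ell(w)$, while the preimages of the non-dense orbits have larger codimension. Hence $f(M)$ meets $B^-wP/P$, say at $bwP$.

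Translate this point to the origin by $(bw)^{-1}$. Transversality and horizontality give
$$\mathfrak g_{\ge-1}+\operatorname{Ad}(w^{-1})\mathfrak b^-=\mathfrak g .$$
For $\alpha\in N(w)$ we have $w(-\alpha)>0$, so $-\alpha$ is not a root of the second summand. It is therefore a root of $\mathfrak g_{\ge-1}$.

*Step 2: $w\in W_J$.*

By minimality of $w$, every $\alpha\in N(w)$ involves $\alpha_j$. By Step 1 it involves no other simple root with positive tag. The support of a root is connected, so $\alpha$ is supported on $J$.

Any $w$ with $N(w)$ supported on $J$ lies in $W_J$, by induction on its length. Indeed, if $w\ne1$, then $N(w)$ contains a simple root $\beta$, necessarily indexed by $J$, and $N(ws_\beta)=s_\beta(N(w)\setminus\{\beta\})$ is again supported on $J$.

*Step 3: the retraction.*

Let $P_J^-=U\rtimes L_J$ be the parabolic subgroup generated by $B^-$ and $L_J$, with unipotent radical $U$. By Step 2,
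$$f_j(M)\subset\Omega:=P_J^-P_j/P_j .$$
Choose a cocharacter $\mu$ with $\langle\alpha_i,\mu\rangle=0$ for $i\in J$ and $\langle\alpha_i,\mu\rangle<0$ otherwise. It centralizes $L_J$. Its conjugation action on $U$ extends to a morphism $\mathbb A^1\times U\to U$ that equals $1$ at $t=0$. For $u\in U$ and $l\in L_J$ we have
$$\mu(t)\,ulP_j=\big(\mu(t)u\mu(t)^{-1}\big)\,lP_j .$$
The right side defines a morphism on $\mathbb A^1\times P_J^-$. It is right invariant under $P_J^-\cap P_j$ for $t\neq0$, hence for all $t$. It therefore descends to $\Psi:\mathbb A^1\times\Omega\to\Omega$.

The map $\rho=\Psi(0,\cdot):\Omega\to Z_j$ sends $ulP_j$ to $lP_j$. Its fibres are orbits of the unipotent group $U$, so they are affine. Its restriction to the projective variety $f_j(M)$ is therefore finite.

Finally, $\Psi(t,f_j(\cdot))=\mu(t)f_j$ is horizontal in $G/P_j$ for $t\ne0$, hence also for $t=0$. The horizontal subbundle of $G/P_j$ meets $T_{Z_j}$ in the horizontal subbundle of $Z_j$. So $\rho\circ f_j$ is horizontal. ∎

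Each $Z_j$ embeds horizontally in $G/P$, as $L_JP/P$. Thus $M$ has a nonconstant horizontal morphism to $G/P$ *if and only if* it has one to some $Z_j$.

## 4. Coxeter numbers

**Theorem 4.1.** *Let $G_1$ and $G_2$ be simple groups with Coxeter numbers $h(G_1)>h(G_2)$, and let $Q_i\subset G_i$ be parabolic subgroups. Every morphism $g:G_1/Q_1\to G_2/Q_2$ is constant.*

*Proof.* We may assume that $Q_1$ is a Borel subgroup. Let $\mathfrak t_i$ and $W_i$ be the Cartan subalgebras and Weyl groups. Borel's presentations are
$$H^*(G_1/Q_1,\mathbb C)=\mathbb C[\mathfrak t_1]/I,\qquad H^*(G_2/Q_2,\mathbb C)=R/(\phi_1,\dots,\phi_l).$$
Here $I$ is generated by the $W_1$-invariants of positive degree. The ring $R\subset\mathbb C[\mathfrak t_2]$ consists of the invariants of the Weyl group of $Q_2$, and it is a polynomial ring by Chevalley's theorem. The $\phi_i$ are the basic $W_2$-invariants, whose degrees are at most $h(G_2)$ [Hu, Ch. 3].

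Since $R$ is a polynomial ring, $g^*$ lifts to a graded homomorphism $\psi:R\to\mathbb C[\mathfrak t_1]$. We have $\psi(\phi_i)\in I$.

Put $h=h(G_1)$. A Coxeter element of $W_1$ has an eigenvector $v\in\mathfrak t_1$ whose eigenvalue $\zeta$ is a primitive $h$-th root of unity [Hu, Ch. 3]. A homogeneous invariant $\phi$ of degree $d$ satisfies $\phi(v)=\zeta^d\phi(v)$. If $0<d<h$, it therefore vanishes on the orbit $W_1v$. Hence every element of $I$ of degree less than $h$ vanishes on $W_1v$. This applies to each $\psi(\phi_i)$.

For $v'\in W_1v$, the homomorphism $R\to\mathbb C$, $\xi\mapsto\psi(\xi)(v')$, thus factors through $H^*(G_2/Q_2,\mathbb C)$. It kills all classes of positive degree, since they are nilpotent.

In particular, for $\xi$ of degree one, the linear form $\psi(\xi)$ vanishes on $W_1v$. This orbit spans the irreducible representation $\mathfrak t_1$, so $\psi(\xi)=0$. Thus $g^*$ kills $H^2$, including an ample class, and $g$ is constant. ∎

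A proper connected subdiagram of a connected Dynkin diagram has smaller Coxeter number. So Theorem 4.1 also removes the restrictions in types $E_7$ and $E_8$ from the corollary on subdiagrams in [HLL, §1], as its authors expected.

## 5. Numerical bounds

In this section $M$ is a connected projective manifold, $e=\operatorname{ed}(M)$, and $g:M\to Z_j$ is nonconstant and horizontal. For $H$ ample and $d=\dim g(M)$, we have $(g^*H)^d\ne0$ and $(g^*H)^{d+1}=0$. Hence
$$e\le\dim g(M).\tag{1}$$

**Proposition 5.1.** *We have $\dim g(M)\le m_j$. If $j$ is not cominuscule, then $\dim g(M)\le m_j/2$.*

*Proof.* Let $\mathfrak l=\bigoplus\mathfrak l_i$ be the simple Lie algebra of $\mathcal D_j$, graded by the coefficient of $\alpha_j$. The Frobenius bracket of the horizontal distribution is the Lie bracket $\Lambda^2\mathfrak l_{-1}\to\mathfrak l_{-2}$. So, as for variations of Hodge structure, a general tangent space of $g(M)$ translates to an abelian subspace $A_0\subset\mathfrak l_{-1}$. This gives the first bound.

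Suppose that $j$ is not cominuscule, so that $[\mathfrak l_{-1},\mathfrak l_{-1}]=\mathfrak l_{-2}\ne0$. We adapt the Chermak–Delgado argument from finite group theory. For a subspace $A\subset\mathfrak l_{-1}$, let $A^c$ be its centralizer in $\mathfrak l_{-1}$, and put $\varphi(A)=\dim A+\dim A^c$. We have $(A+A')^c=A^c\cap A'^c$ and $(A\cap A')^c\supset A^c+A'^c$. Therefore
$$\varphi(A+A')+\varphi(A\cap A')\ge\varphi(A)+\varphi(A').$$
It follows that the sum of all subspaces maximizing $\varphi$ also maximizes $\varphi$.

This sum is invariant under the connected group with Lie algebra $\mathfrak l_0$, which acts irreducibly on $\mathfrak l_{-1}$. So it is $0$ or $\mathfrak l_{-1}$. Irreducibility also gives $(\mathfrak l_{-1})^c=0$. In either case $\max\varphi=m_j$. Since $A_0\subset A_0^c$, we get $2\dim A_0\le m_j$. ∎

For a rank $k$ subbundle $F$ of a trivial bundle $V\otimes\mathcal O_M$, put
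$$s_i(F)=c_i\big((V\otimes\mathcal O_M)/F\big),\qquad \delta(F)=\dim\bigcup_{x\in M}F_x .$$
The classes $c_i(F^*)$ and $s_i(F)$ are pullbacks of Schubert classes. By Kleiman's theorem, they and their products are effective or zero. The next lemma refines an argument of Tango [Ta]; see also [MOS2].

**Lemma 5.2.**

*(i) For $i\ge0$, we have $s_i(F)\ne0$ if and only if $i\le\delta(F)-k$.*

*(ii) If $F$ is nonconstant, then $e\le\delta(F)-1$.*

*(iii) Let $\omega$ be a symplectic form on $V$. If $\omega(v,v')=\omega(v,dv')=0$ for all local sections $v,v'$ of $F$, then $\delta(F)\le\frac12\dim V$.*

*Proof.* (i) For $1\le i\le\dim V-k$, the class $s_i(F)$ is represented by the locus where $F_x$ meets a general subspace of codimension $k+i-1$ nontrivially. This locus is empty or of pure codimension $i$. It is nonempty exactly when $\delta(F)\ge k+i$. The other values of $i$ are immediate.

(ii) Put $b=\delta(F)-k\geq1$, and let $a\le k$ be maximal with $c_a(F)\ne0$. The part of degree $a+b$ of the identity $c(F)s(F)=1$ gives
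$$c_a(F^*)\,s_b(F)=0.\tag{2}$$
So $e\le a+b-1\le\delta(F)-1$.

(iii) The one-form $\omega(v,dv)$ on $V$ pulls back to zero on the total space of $F$. So does its exterior derivative. Hence the general tangent space of $\bigcup F_x$ is isotropic. ∎

**Proposition 5.3.** *We have $e\le b_j$.*

*Proof.* In the classical types, let $F\subset V\otimes\mathcal O_M$ be the pullback of the tautological subbundle. It is nonconstant. For isotropic Grassmannians, horizontality means $dF\subset F^\perp$, except at the cominuscule nodes $(C_n,n)$, $(D_n,n-1)$ and $(D_n,n)$, where it is no condition.

*Type $A_n$.* Here $\delta(F)\le n+1$, and Lemma 5.2(ii) applies.

*Type $C_n$, $k<n$.* Lemma 5.2(iii) gives $\delta(F)\le n$, so $e\le n-1$.

*Type $B_n$ with $k<n$, and type $D_n$ with $2\le k\le n-2$.* Let $N=\dim V$, which is $2n+1$ or $2n$. If $\delta(F)\le n$, then $e\le n-1$. Otherwise $s_i(F)\ne0$ for $0\le i\le n-k+1$.

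Give $V\oplus V$ the symplectic form
$$\omega\big((u,v),(u',v')\big)=\langle u,v'\rangle-\langle v,u'\rangle .$$
Lemma 5.2(iii) gives $\delta(F\oplus F)\le N$. By part (i),
$$0=s_{N-2k+1}(F\oplus F)=\sum_{i+i'=N-2k+1}s_i(F)s_{i'}(F).$$
Every term is effective or zero, so every term vanishes. The term with $i=n-k+1$ has $i'=N-n-k\le n-k+1$, so both of its factors are nonzero. Hence $e\le N-2k$.

*Type $B_n$, $k=n$.* The bracket $\Lambda^2\mathfrak l_{-1}\to\mathfrak l_{-2}$ is an isomorphism. Abelian subspaces have dimension at most one, and (1) gives $e\le1$.

*Type $C_n$ with $k=n$, and type $D_n$ with $k=n-1,n$.* Here $F$ has rank $n$ and $s_i(F)=c_i(F^*)$. So $a=b=\delta(F)-n$ in (2). In type $C_n$ we have $\delta(F)\le2n$. In type $D_n$ we have $\delta(F)\le2n-1$, since $\bigcup F_x$ lies in a quadric. This gives $e\le2n-1$ and $e\le 2n-3$ respectively.

*The cases $(D_n,1)$, $(E_6,1)\cong(E_6,6)$ and $(E_7,7)$.* In these cases $Z_j$ contains disjoint closed subvarieties $A$ and $A'$, stable under opposite Borel subgroups, which together contain all torus-fixed points. They are the linear sections given by splitting the minimal representation into its higher and lower weight spaces as follows (see [LM] for these varieties).

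| $Z_j$ | splitting | $A$ | $A'$ | dimensions of $Z_j,A,A'$ |
|---|---|---|---|---|
| $Q^{2n-2}$ | $n+n$ | $\mathbb P^{n-1}$ | $\mathbb P^{n-1}$ | $2n-2,\ n-1,\ n-1$ |
| $E_6/P_1$ | $(1+16)+10$ | cone over $D_5/P_5$ | $Q^8$ | $16,\ 11,\ 8$ |
| $E_7/P_7$ | $(1+27)+(27+1)$ | cone over $E_6/P_1$ | cone over $E_6/P_1$ | $27,\ 17,\ 17$ |

Expand $[g(M)]$ in the classes of the Schubert varieties for the Borel subgroup that stabilizes $A$. Each coefficient is the intersection number with the opposite Schubert variety of the same fixed point. If $g(M)$ misses $A'$, only fixed points in $A$ contribute, so $\dim g(M)\le\dim A$. Symmetrically, if $g(M)$ misses $A$, then $\dim g(M)\le\dim A'$.

If $g(M)$ meets both, choose a component of each of $g^{-1}(A)$ and $g^{-1}(A')$. These are disjoint, and their codimensions are at most those of $A$ and $A'$, because $Z_j$ is smooth. Together with (1), this gives
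$$e\le\max\{\dim A,\ \dim A',\ \operatorname{codim}A+\operatorname{codim}A'-1\}.$$
The right side equals $2n-3$, $12$ and $19$ in the three cases.

*The remaining exceptional nodes.* They are not cominuscule, so (1) and Proposition 5.1 apply. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem A.* By Lemmas 2.2 and 2.3, $f=\sigma|_M$ is nonconstant. Since $G/P$ embeds in $\prod_{d_j>0}G/P_j$, some $f_j$ is nonconstant. By Lemma 2.1 and Theorem 3.1, $d_j=1$ and there is a horizontal morphism $g:M\to Z_j$ with
$$\dim g(M)=\dim f_j(M)>0.$$

The map $\mathcal U\to E/P_j$ is not relatively constant, and its image has relative dimension $\dim f_j(M)$. So $\operatorname{cdim}(q)\le\dim g(M)$, and (a) follows from Proposition 5.1. Part (b) is Proposition 5.3. For (c), $g$ is nonconstant on some copy of one of the factors of $M$, and Theorem 4.1 applies. ∎

*Proof of Theorem B.* The case $X=\mathbb P^1$ is Grothendieck's theorem. Otherwise, consider the family of isotropic lines. It is unsplit and its chains connect $X$. Every fibre $M_0$ of its evaluation map is a product of rational homogeneous varieties, one for each component of the diagram of $\overline G$ with $k$ removed [MOS2, §2.5]. The corresponding Coxeter numbers are at least $h(X)$. By Lemma 2.3, it suffices to show that $\sigma$ is constant on every $M_0$.

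In case (1) this follows from Theorem 4.1, applied factor by factor.

In case (2), take a complete family of lines containing the isotropic ones. All lines on $X$ are free, so the proof of Lemma 2.1 applies at every point of $X$. Hence $\sigma|_{M_0}$ is horizontal. If it were nonconstant, Theorem 3.1 would give a nonconstant morphism $M_0\to Z_j$ for some $j$ with $d_j=1$. This contradicts Theorem 4.1. ∎

**Sharpness.** On $\mathbb P^n$ we have $\operatorname{cdim}(q)=\operatorname{ed}(M)=n-1$. The tangent bundle has $m_j=b_j=n-1$. The symplectic bundle $T_{\mathbb P^n}(-1)\oplus\Omega_{\mathbb P^n}(1)$ has type $C_n$ and tag $(1,0,\dots,0)$, with $m_1/2=b_1=n-1$. Neither bundle is diagonalizable, so both bounds in Theorem A(a) are attained.

On $X=\overline G/\overline P_k$, take the homogeneous bundle associated with a simple quotient $G$ of $\overline P_k$ of Coxeter number $h(X)$. Its tag on isotropic lines is nonzero. The map $M_0\to G/P$ is equivariant, hence surjective, whereas it is constant for a diagonalizable bundle. So Theorem B(1) is sharp for every $X\neq\mathbb P^1$. If the simple root at $k$ is long, all lines are isotropic [LM] and this tag consists of a single 1 and zeros. Then Theorem B(2) is sharp as well.

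## 7. Vector bundles

Let $\mathcal E$ be uniform, with distinct degrees $a_1>\dots>a_t$ of multiplicities $l_1,\dots,l_t$. We apply the preceding results to its projective frame bundle. The map $\sigma|_M$ is a flag
$$0=F_0\subset F_1\subset\dots\subset F_t=V\otimes\mathcal O_M,$$
where $\operatorname{gr}_i=F_i/F_{i-1}$ has rank $l_i$. The node corresponding to $F_i$ has tag $a_i-a_{i+1}$. If this tag is 1, then
$$Z_j=\operatorname{Gr}(l_i,\,l_i+l_{i+1}),\qquad b_j=l_i+l_{i+1}-1.$$
Diagonalizability means that $\mathcal E$ is a sum of line bundles. So **Theorem C(1)** follows from Theorem A(b).

**Proposition 7.1.** *Suppose that $M$ has Picard number one and dimension at least 2. Put $e=\operatorname{ed}(M)$, and assume $w(\mathcal E)\le e+1$. Then $\mathcal E$ has a filtration by subbundles with uniform quotients, in which all degrees of each quotient exceed those of the later ones. Each quotient is of one of the following kinds:*

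- *a direct sum of line bundles;*
- *a bundle of rank $e+1$;*
- *a bundle with multiplicities $(1,e,1)$, which can occur only if $e=\dim M$.*

*Proof.* By Lemma 2.2, each constant $F_i$ comes from a subbundle of $\mathcal E$. Filter by these subbundles and pass to a graded piece. We may then assume that $F_1,\dots,F_{t-1}$ are all nonconstant. If $t=1$, the bundle splits by Theorem C(1).

Let $t\ge2$. Theorem 3.1, Proposition 5.3 and the hypothesis give
$$a_i-a_{i+1}=1,\qquad l_i+l_{i+1}=e+1\qquad(1\le i<t).$$
If $t=2$ we are done, so assume $t\geq3$.

Horizontality says that $dF_i\subset F_{i+1}$. The differential of $F_i$ is therefore a map
$$\theta_i:T_M\to\mathcal Hom(\operatorname{gr}_i,\operatorname{gr}_{i+1}).$$
Nonconstant morphisms from $M$ are finite, so for $1\le i<t$ the map $\theta_i$ is injective at a general point. Equality of mixed partial derivatives gives
$$\theta_{i+1}(u)\theta_i(u')=\theta_{i+1}(u')\theta_i(u).$$

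*Claim.* Let $i\le t-2$. Suppose that at a general point there is $v\in\operatorname{gr}_i$ such that $u\mapsto\theta_i(u)v$ maps onto $\operatorname{gr}_{i+1}$. Then $l_{i+1}=\dim M$.

Indeed, if $\theta_i(u)v=0$, the last identity shows that $\theta_{i+1}(u)$ kills every $\theta_i(u')v$. So $\theta_{i+1}(u)=0$, and $u=0$. The surjection is thus an isomorphism, which proves the claim.

By Lemma 5.2(ii), $\delta(F_1)\ge e+1=l_1+l_2$. The map from the total space of $F_1$ to $V$ has rank $l_1+\operatorname{rank}(u\mapsto\theta_1(u)v)$ at $v$. So the claim applies with $i=1$, and $l_2=\dim M$. Since $l_2\le e\le\dim M$, we get $e=\dim M$ and $l_1=l_3=1$.

If $t\ge4$, the claim also applies with $i=2$, because $\theta_2\ne0$ and $l_3=1$. It gives $\dim M=1$, a contradiction. Hence $t=3$. ∎

*Proof of Theorem C(2).* Here $M=\mathbb P^{n-1}$ and $e=n-1$. Each quotient in Proposition 7.1 splits or has rank at most $n+1$. By the classification of [EHS, El, Ba] recalled in §1, it is a sum of twists of $\mathcal O$, $T_{\mathbb P^n}$ and $\Omega_{\mathbb P^n}$.

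Let $\mathcal G$ be one quotient and $\mathcal G'$ a later one. Then $\mathcal Hom(\mathcal G',\mathcal G)$ has only positive degrees on lines. It is a direct sum of bundles
$$S^\nu\big(T_{\mathbb P^n}(-1)\big)\otimes\mathcal O(c),\qquad \nu_1\ge\dots\ge\nu_n=0,$$
where $S^\nu$ is a Schur functor. The least degree of such a summand on a line is $c$, so $c>0$. Its weight is then dominant, and it has no higher cohomology by Bott's theorem. Thus $\operatorname{Ext}^1(\mathcal G',\mathcal G)=0$, and the filtration splits. ∎

**Corollary 7.2.** *On the quadric $Q^{2m}$ with $m\ge4$, every uniform vector bundle with $w(\mathcal E)\le2m-2$ splits. This bound is optimal.*

*Proof.* Here $M=Q^{2m-2}$ and $e=2m-3<\dim M$ [HLL]. Uniform bundles of rank $2m-2$ on $Q^{2m}$ split for $m\geq4$ [FLL2]. By Proposition 7.1, $\mathcal E$ is an iterated extension of line bundles, and so it splits. The tangent bundle has multiplicities $(1,2m-2,1)$, so it has $w=2m-1$, and it does not split. ∎
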